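\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{Temperatures of groupoid cocycles and $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Groupoid $C^{*}$-algebras, $K$-theory, KMS-states, flow equivalence}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{abstract}
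Let $A$ be a unital $C^{*}$-algebra with a circle action whose equivariant $K$-theory is finitely generated, and suppose $K_{0}(A)$ is finite, with invariant factors $d_{1},d_{2},\dots$. Then KMS-states exist at finitely many inverse temperatures $\beta$, the numbers $e^{\beta}$ are algebraic, and $d_{1}\cdots d_{k}/(1-\lambda_{1})\cdots(1-\lambda_{k})$ is an algebraic integer for any $k$ distinct conjugates $\lambda_{i}$ of them. On a UCT Kirchberg algebra with finitely generated $K$-theory there is no other restriction. For aperiodic integral cocycles on a given Cuntz-Krieger groupoid, the one further restriction is that $e^{|\beta|}$ be a Perron number. This determines the entropies of the mixing shifts of finite type in each flow equivalence class, and recovers a finite $K_{0}$-group from quasi-invariant measures.\newline\newline
Keywords: Groupoid $C^{*}$-algebras; $K$-theory; KMS-states; flow equivalence.
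\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A continuous cocycle $c:\G\rightarrow\Z$ on an \'{e}tale groupoid defines a circle action on $C^{*}(\G)$. Quasi-invariant measures with modular function $e^{-\beta c}$ give KMS-states for this action at inverse temperature $\beta$ \cite{Re}. These states are the substitute for traces on a purely infinite algebra, and one would like to know what they have to do with its $K$-theory.\newline\newline
Mesland \cite{Mes} approached this question by turning $c$ into an unbounded $KK$-cycle. Together with the measure, the cycle gives an index map $K_{1}(C^{*}(\G))\rightarrow\C$. A parallel theory for circle actions is due to Carey, Neshveyev, Nest and Rennie \cite{CNNR}. For saturated actions and $\beta\neq 0$, however, the index map on ordinary $K$-theory is zero (section 1.2). The known results on temperatures also suggest that there is little to find. Every closed subset of $\R$ is the set of inverse temperatures of a circle action on a simple $C^{*}$-algebra \cite{BEH}. There are similar results for flows on algebras fixed in advance \cite{EST}, and for cocycles on transformation groupoids \cite{CV}.\newline\newline
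We show that under a finiteness condition, $K$-theory and temperature are tied by an exact arithmetic relation. The condition is that the equivariant $K$-theory be finitely generated, as it is for every integral cocycle on a Cuntz-Krieger groupoid. Suppose that
\[K_{0}(A)\cong\Z/d_{1}\oplus\Z/d_{2}\oplus\cdots,\qquad d_{k+1}\mid d_{k},\]
is finite. Then the numbers $e^{\beta}$ form a finite set of algebraic numbers, and
\[\frac{d_{1}\cdots d_{k}}{(1-\lambda_{1})\cdots(1-\lambda_{k})}\]
is an algebraic integer whenever $\lambda_{1},\dots,\lambda_{k}$ are distinct conjugates of members of this set (theorem \ref{obstruction}). At each prime, this has the form of Mazur's inequality between Newton and Hodge polygons \cite{Maz}.\newline\newline
Our main results are two converses. Theorem \ref{Kirchberg} says that the relation is the only constraint on the temperatures of a given UCT Kirchberg algebra with finite $K_{0}$ and finitely generated $K_{1}$. When $K_{0}$ is infinite and finitely generated, every nonempty compact subset of $\R\setminus\{0\}$ occurs. Theorem \ref{groupoid} fixes the groupoid itself. It lists the modular functions $\lambda^{-c}$ on a given Cuntz-Krieger groupoid by their base: for aperiodic $c$, the numbers $\lambda>1$ that occur are the Perron numbers satisfying the relation.\newline\newline
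Lind \cite{Lind} proved that the entropies of mixing shifts of finite type are the logarithms of the Perron numbers, and Franks \cite{Fr} classified these shifts up to flow equivalence. Theorem \ref{groupoid} joins the two results, by finding the entropies that occur in each flow equivalence class. It also shows that quasi-invariant measures do compute $K$-theory, which was the aim of \cite{Mes}. When $K_{0}(C^{*}(\G))$ is finite, each of its invariant factors can be read off from their temperatures (corollary \ref{recover}).\newline\newline
The answer is complete only in the periodic case. For cocycles with values in a finitely generated subgroup of $\R$ we prove a finiteness theorem (section 3.5) but no converse. We obtain nothing for general real cocycles.\newline\newline
The first two sections collect the facts about circle actions and groupoids that we need. The new results are in section 3.

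\section{Circle actions}
Throughout, $A$ is a unital separable $C^{*}$-algebra, $R=\Z[t,t^{-1}]$ is the representation ring of the circle $\T$, and $\K$ denotes the compact operators.

\subsection{Equivariant $K$-theory}
An action $\alpha$ of $\T$ on $A$ has spectral subspaces
\[A_{k}:=\{a\in A:\alpha_{z}(a)=z^{k}a\textnormal{ for all }z\in\T\}.\]
It is \emph{saturated} if $A_{1}A_{1}^{*}$ and $A_{1}^{*}A_{1}$ both span $A_{0}$. The group $K_{0}^{\T}(A)$ is generated by the invariant projections in the algebras $A\otimes\End(V)$, with $V$ a finite dimensional representation. The groups $K_{*}^{\T}(A)$ are $R$-modules.
\begin{definition} The action is of \emph{finite type} if $K_{0}^{\T}(A)$ and $K_{1}^{\T}(A)$ are finitely generated over $R$.
\end{definition}
The Green-Julg theorem and the Pimsner-Voiculescu sequence (see \cite{Bla}) give a periodic exact sequence
\begin{equation}\label{Gysin}\cdots\rightarrow K_{1}(A)\xrightarrow{\partial} K_{0}^{\T}(A)\xrightarrow{1-t}K_{0}^{\T}(A)\rightarrow K_{0}(A)\rightarrow K_{1}^{\T}(A)\xrightarrow{1-t}\cdots.\end{equation}

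\subsection{KMS-states}
\begin{definition} A state $\phi$ on $A$ is a \emph{KMS-$\beta$-state} if
\[\phi(ab)=e^{-k\beta}\phi(ba),\qquad a\in A_{k},\quad b\in A,\quad k\in\Z.\]
The \emph{KMS-spectrum} $S(\alpha)$ is the set of $\beta\in\R$ for which such a state exists.
\end{definition}
The set $S(\alpha)$ is closed, because the state space is compact. For saturated actions it is also bounded. Indeed, if $\sum a_{i}a_{i}^{*}=1$ with $a_{i}\in A_{1}$, then $e^{\beta}\leq\|\sum a_{i}^{*}a_{i}\|$, and $A_{-1}$ bounds $e^{-\beta}$ in the same way. The following pairing is well known (cf. \cite{CNNR}).
\begin{lemma}\label{pairing} A KMS-$\beta$-state $\phi$ induces a homomorphism $\phi_{*}:K_{0}^{\T}(A)\rightarrow\R$ with $\phi_{*}[1]=1$ and $\phi_{*}(tx)=e^{-\beta}\phi_{*}(x)$.
\end{lemma}
\begin{proof} Let $e^{is}$ act on $V$ by $e^{isQ}$. The functional $\phi\otimes\Tr(e^{-\beta Q}\,\cdot\,)$ satisfies the KMS-condition on $A\otimes\End(V)$, so it is a trace on the invariant elements. These traces are compatible with inclusions of representations, and $\phi_{*}$ is evaluation on projections. Multiplication by $t$ replaces $Q$ by $Q+1$.
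\end{proof}
For a saturated action we have $K_{0}^{\T}(A)\cong K_{0}(A_{0})$, and the cycle of \cite{CNNR,Mes} induces the map $\partial$ of \eqref{Gysin}, up to a unit of $R$ \cite{AKL}. The index map of \cite{Mes} is then a multiple of $\phi_{*}\circ\partial$. It vanishes for $\beta\neq0$, since $(1-t)\partial=0$.

The next term of the sequence does carry information. If $H\subset\R$ is the range of $\phi_{*}$, then $\phi_{*}$ maps a subgroup of $K_{0}(A)$ onto $H/(1-e^{-\beta})H$. This map is the source of the restrictions found in section 3.

\subsection{Classification}
We call a unital $C^{*}$-algebra \emph{classifiable} if it is simple, separable and nuclear, satisfies the UCT and absorbs the Jiang-Su algebra $\mathcal{Z}$. Its \emph{invariant} consists of $K_{0}$, the class $[1]$, $K_{1}$, the simplex of tracial states, and the pairing of traces with $K_{0}$.
\begin{theorem}[\cite{CGSTW,Ell,GLN}]\label{class} Let $M_{0},M_{1}$ be countable abelian groups, $u\in M_{0}$, and $\Delta$ a nonempty metrizable Choquet simplex. Let $M_{0}\rightarrow\operatorname{Aff}(\Delta)$ be a homomorphism sending $u$ to $1$. These data are the invariant of a classifiable $C^{*}$-algebra. Every isomorphism between the invariants of two classifiable $C^{*}$-algebras is induced by an isomorphism of the algebras.
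\end{theorem}
The classifiable algebras without traces are the unital UCT Kirchberg algebras \cite{Ror}. For these, the last statement is the Kirchberg-Phillips theorem \cite{Phi}.

\section{Groupoids}
\subsection{Cocycles and measures}
Let $\G$ be a second countable Hausdorff \'{e}tale groupoid with compact unit space, and $d,r$ its domain and range maps. An \emph{integral cocycle} is a continuous homomorphism $c:\G\rightarrow\Z$. It defines the circle action $\alpha^{c}_{z}(f)(\xi)=z^{c(\xi)}f(\xi)$ on $C^{*}(\G)$.
\begin{definition} Let $\lambda>0$. A probability measure $\mu$ on $\G^{(0)}$ is quasi-invariant with \emph{modular function} $\lambda^{-c}$ if
\[\mu(r(U))=\lambda^{-k}\mu(d(U))\]
for every open bisection $U\subset c^{-1}(k)$. The cocycle $c$ is \emph{aperiodic} if its values on the isotropy groups generate $\Z$.
\end{definition}
Such a measure exists if and only if $\log\lambda\in S(\alpha^{c})$ \cite{Re}. Aperiodicity removes the ambiguity between the pairs $(kc,\lambda)$ and $(c,\lambda^{k})$.

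\subsection{Cuntz-Krieger groupoids}
Let $E$ be an irreducible square matrix of nonnegative integers, which is not a permutation matrix. We identify $E$ with the directed graph having $E_{ij}$ edges from $i$ to $j$. Let $\sigma$ be the shift on the space $X_{E}$ of one-sided infinite paths. The \emph{Cuntz-Krieger groupoid} is
\[\G_{E}:=\{(x,k-l,y)\in X_{E}\times\Z\times X_{E}:k,l\geq 0,\ \sigma^{k}x=\sigma^{l}y\}.\]
Its $C^{*}$-algebra is a Cuntz-Krieger algebra, and $K_{0}(C^{*}(\G_{E}))\cong\coker(1-E)$ as abstract groups \cite{Cu}.

Let $\lambda$ be the spectral radius of $E$, so that the shift of finite type defined by $E$ has entropy $\log\lambda$. The Perron eigenvector gives a measure of full support with modular function $\lambda^{-c}$, for the \emph{canonical cocycle} $c(x,k,y)=k$. This cocycle is aperiodic exactly when $E$ is primitive, that is, when the shift is mixing.

Two matrices are \emph{flow equivalent} if the suspensions of their two-sided shifts are homeomorphic by a map preserving oriented orbits. Subdividing an edge of the graph does not change the flow equivalence class \cite{PS}.
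\begin{theorem}[\cite{BF,Fr,PS}]\label{Franks} Two matrices $E,F$ as above are flow equivalent if and only if $\coker(1-E)\cong\coker(1-F)$ and $\det(1-E)=\det(1-F)$.
\end{theorem}
\begin{theorem}[\cite{Mat}]\label{Matui} Under these conditions, $\G_{E}$ is isomorphic to the reduction of $\G_{F}$ to a nonempty clopen subset of $X_{F}$.
\end{theorem}
A \emph{Perron number} is a real algebraic integer $\lambda>1$ all of whose other conjugates have absolute value less than $\lambda$.

\section{Temperatures and $K$-theory}
\subsection{Admissible sets}
We write a finite abelian group $K$ as $\bigoplus_{k\geq1}\Z/d_{k}$, where $d_{k+1}\mid d_{k}$ and $d_{k}=1$ for large $k$. Put $D_{k}:=d_{1}\cdots d_{k}$ and $D_{0}:=1$.
\begin{definition}\label{admissible} Let $K$ be a finitely generated abelian group and $\Sigma\subset\C\setminus\{0,1\}$. If $K$ is finite, we call $\Sigma$ \emph{$K$-admissible} if it is a finite set of algebraic numbers and
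\[\frac{D_{k}}{(1-\lambda_{1})\cdots(1-\lambda_{k})}\]
is an algebraic integer for all $k$ and all distinct $\lambda_{1},\dots,\lambda_{k}$ that are conjugates of elements of $\Sigma$. If $K$ is infinite, every $\Sigma$ is called $K$-admissible.
\end{definition}
The condition can be tested on the coefficients of a polynomial.
\begin{lemma}\label{Newton} Let $K$ be finite and $\prod_{i=1}^{n}(1-y_{i}x)=\sum_{j} c_{j}x^{j}\in\Q[x]$, with all $y_{i}\neq0$. Then $D_{j}c_{j}\in\Z$ for all $j$ if and only if $D_{|I|}\prod_{i\in I}y_{i}$ is an algebraic integer for all $I\subset\{1,\dots,n\}$.
\end{lemma}
\begin{proof} The second condition implies the first, because $\pm c_{j}$ is an elementary symmetric function of the $y_{i}$. For the converse, let $v$ be a $p$-adic valuation on $\overline{\Q}$, and order the $y_{i}$ by increasing valuation. The Newton polygon $j\mapsto v(y_{1}\cdots y_{j})$ is the largest convex function on $\{0,\dots,n\}$ lying below $j\mapsto v(c_{j})$. The function $j\mapsto-v(D_{j})$ also lies below $v(c_{j})$, and it is convex since $d_{j+1}\mid d_{j}$. Hence $v(D_{j}y_{1}\cdots y_{j})\geq0$. Every other product of $j$ of the $y_{i}$ has valuation at least that of $y_{1}\cdots y_{j}$.
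\end{proof}
Denote by $\C_{\lambda}$ the $R$-module $\C$ on which $t$ acts by $\lambda$.
\begin{proposition}\label{algebra} For $K$ and $\Sigma$ as in definition \ref{admissible}, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is $K$-admissible.
\item There is a square matrix $N$ over $R$ with $\coker N(1)\cong K$ and $\det N(\lambda)=0$ for all $\lambda\in\Sigma$.
\item There is a finitely generated $R$-module $M$ such that $M/(1-t)M$ embeds in $K$, and $M$ has a nonzero homomorphism to $\C_{\lambda}$ for all $\lambda\in\Sigma$.
\end{enumerate}
In particular, $\Sigma$ is $K$-admissible if and only if $\Sigma^{-1}$ is.
\end{proposition}
\begin{proof} Put $x=1-t$.

$(1)\Rightarrow(2)$. If $K$ is infinite, take a constant square presentation matrix of $K$. It has determinant $0$. If $K$ is finite, let $\lambda_{1},\dots,\lambda_{n}$ be the distinct conjugates of the elements of $\Sigma$, and write
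\[\prod_{i=1}^{n}\Big(1-\frac{x}{1-\lambda_{i}}\Big)=\sum_{j}c_{j}x^{j}\in\Q[x].\]
The numbers $b_{j}:=D_{j}c_{j}$ are integers by lemma \ref{Newton}. Choose $m\geq\max(n,1)$ with $d_{m+1}=1$, and set
\[N:=\diag(d_{1},\dots,d_{m})+x\begin{pmatrix}b_{1}&b_{2}&\cdots&b_{m}\\-1&0&&\\&\ddots&\ddots&\\&&-1&0\end{pmatrix}.\]
At $t=1$ this presents $K$. Expansion along the first row gives
\[\det N=D_{m}+\sum_{j=1}^{m}b_{j}x^{j}d_{j+1}\cdots d_{m}=D_{m}\sum_{j}c_{j}x^{j},\]
which vanishes at every $t=\lambda_{i}$.

$(2)\Rightarrow(3)$. Take $M=\coker N$. A left null vector of $N(\lambda)$ defines a homomorphism to $\C_{\lambda}$.

$(3)\Rightarrow(1)$. We may assume $K$ is finite. The invariant factors of a subgroup divide those of the group, so we may also assume $M/(1-t)M\cong K$. As $R$ is Noetherian, $M$ has a finite presentation matrix, say with $m$ rows and with entries in $\Z[t]$. After row and column operations over $\Z$, its value at $t=1$ is $\diag(d_{1},\dots,d_{m})$ followed by zero columns. The first $m$ columns form a matrix
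\[N=\diag(d_{1},\dots,d_{m})+xN',\qquad N'\in M_{m}(\Z[x]).\]
A nonzero homomorphism $M\rightarrow\C_{\lambda}$ is a left null vector of $N(\lambda)$. So $\det N$ vanishes on $\Sigma$, while $\det N(1)=D_{m}\neq0$. Thus $\Sigma$ is finite and algebraic, and $\det N$ vanishes at all conjugates of its elements. In the expansion
\[\det N=\sum_{J\subset\{1,\dots,m\}}x^{|J|}\det(N'_{JJ})\prod_{i\notin J}d_{i},\]
the last product is a multiple of $D_{m}/D_{|J|}$. Only terms with $|J|\leq j$ contribute to the coefficient of $x^{j}$, which is therefore a multiple of $D_{m}/D_{j}$. Now apply lemma \ref{Newton} to $\det N/D_{m}$.

For the last statement, replace $N(t)$ by $N(t^{-1})$ in (2).
\end{proof}

\subsection{The obstruction}
\begin{theorem}\label{obstruction} Let $\alpha$ be a circle action on $A$ for which $K_{0}^{\T}(A)$ is finitely generated over $R$. If $K_{0}(A)$ is finite, then $0\notin S(\alpha)$, and $\{e^{\beta}:\beta\in S(\alpha)\}$ is a finite $K_{0}(A)$-admissible set of algebraic numbers.
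\end{theorem}
\begin{proof} The class $[1]$ is torsion, so $A$ has no tracial state and $0\notin S(\alpha)$. Let $M=K_{0}^{\T}(A)$. By \eqref{Gysin}, $M/(1-t)M$ embeds in $K_{0}(A)$. By lemma \ref{pairing}, $M$ has a nonzero homomorphism to $\C_{e^{-\beta}}$ for each $\beta\in S(\alpha)$. Proposition \ref{algebra} gives the result.
\end{proof}

\subsection{Kirchberg algebras}
To realize an admissible set, we use the dual action on a crossed product by a trace scaling automorphism. This device goes back to Bratteli, Elliott and Herman \cite{BEH}. Here both the algebra and the finite generation of its equivariant $K$-theory have to be controlled, and the next lemma supplies the module that does this.
\begin{lemma}\label{module} Let $K$ be a finitely generated abelian group and $k_{0}\in K$. Let $S\subset\R\setminus\{0\}$ be a nonempty compact set such that $e^{S}$ is $K$-admissible. Then there are a finitely generated $R$-module $M_{0}$, an element $u\in M_{0}$ and a group homomorphism $\rho:M_{0}\rightarrow C(S,\R)$ such that
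\begin{itemize}
\item $1-t$ is injective on $M_{0}$, and $(M_{0}/(1-t)M_{0},[u])\cong(K,k_{0})$,
\item $\rho(ty)(\beta)=e^{-\beta}\rho(y)(\beta)$ for all $y\in M_{0}$ and $\beta\in S$,
\item $\rho(u)$ is strictly positive.
\end{itemize}
\end{lemma}
\begin{proof} We first find $M_{0}$, $\rho$ and an element $y_{0}$ with $\rho(y_{0})>0$.

If $K$ is infinite, take $M_{0}=K\otimes R$ and a surjection $\chi:K\rightarrow\Z$. Put $\rho(k\otimes f)(\beta)=\chi(k)f(e^{-\beta})$, and $y_{0}=k\otimes1$ with $\chi(k)=1$.

If $K$ is finite, then so is $S$. Take $M_{0}=\coker N$, with $N$ as in proposition \ref{algebra} for the set $e^{-S}$. To see that $1-t$ is injective, suppose $(1-t)y=Nz$. Then $N(1)z(1)=0$, so $z(1)=0$. Hence $z$ is divisible by $1-t$, and $y$ lies in the range of $N$. Real left null vectors of the matrices $N(e^{-\beta})$ define $\rho$. Finitely many hyperplanes do not cover $\Z^{m}$, so $\rho(y_{0})$ vanishes nowhere for some $y_{0}$. Changing the signs of the null vectors makes it positive.

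In both cases, lift $k_{0}$ to $u_{0}\in M_{0}$ and put $u=u_{0}+n(1-t)^{2}y_{0}$. Since $S$ is compact and $0\notin S$, we have $\rho(u)>0$ for large $n$.
\end{proof}
\begin{theorem}\label{Kirchberg} Let $A$ be a unital UCT Kirchberg algebra with finitely generated $K$-theory, and $S\subset\R$ a nonempty set. Then $S$ is the KMS-spectrum of a saturated circle action of finite type on $A$ if and only if $S$ is compact, $0\notin S$, and $e^{S}$ is $K_{0}(A)$-admissible. The action can be chosen to have a simple fixed point algebra and exactly one KMS-$\beta$-state for each $\beta\in S$.
\end{theorem}
\begin{proof} The conditions are necessary by section 1.2, the absence of traces on $A$, and theorem \ref{obstruction}.

For sufficiency, apply lemma \ref{module} to $(K_{0}(A),[1])$, and put $M_{1}=K_{1}(A)\otimes R$. Let $\Delta$ be the Bauer simplex of positive measures $\nu$ on $S$ with $\int\rho(u)d\nu=1$, paired with $M_{0}$ by integrating $\rho$. Theorem \ref{class} gives a classifiable algebra $B_{0}$ with this invariant. Put $B=B_{0}\otimes\K$ and $p=1\otimes e_{11}$. The densely defined lower semicontinuous traces $\tau_{\nu}$ on $B$ correspond to the finite positive measures $\nu$ on $S$.

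Since $\rho(tu)>0$, and traces determine the order on $K_{0}(B_{0})$ \cite{Ror}, there is a projection $q\in B$ of class $tu$. Multiplication by $t$ on $M_{*}$ and the map $d\nu(s)\mapsto e^{-s}d\nu(s)$ form an isomorphism from the invariant of $B_{0}$ to that of $qBq$. We lift it by theorem \ref{class} and stabilize \cite{Br}. This gives an automorphism $\theta$ of $B$ with
\[\theta_{*}=t\quad\textnormal{on }K_{*}(B)=M_{*},\qquad\tau_{\nu}\circ\theta=\tau_{e^{-s}\nu}.\]
Tensoring with $(\mathcal{Z},\textnormal{id})$ changes none of these data. So we may assume that
\[A':=p(B\rtimes_{\theta}\Z)p\]
absorbs $\mathcal{Z}$. The dual action on $A'$ has fixed point algebra $B_{0}$, and it is saturated because $B$ is simple. By Takai duality $K_{*}^{\T}(A')\cong M_{*}$, with $t$ acting as $\theta_{*}^{\pm1}$, so the action is of finite type.

Next we find the KMS-states. Let $U$ be the unitary implementing $\theta$. The elements of $A'_{k}$ and $A'_{-k}$ are those of the form $a=bU^{k}$ and $a'=U^{-k}b'$, with $b\in pB\theta^{k}(p)$ and $b'\in\theta^{k}(p)Bp$. A KMS-$\beta$-state $\phi$ restricts to a tracial state $\tau_{\nu}$ on $B_{0}$. The identity $\phi(aa')=e^{-k\beta}\phi(a'a)$ then reads
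\[\tau_{\nu}(b'b)=e^{-k\beta}\tau_{\nu}(\theta^{-k}(b'b)).\]
The products $b'b$ span the full corner $\theta^{k}(p)B\theta^{k}(p)$. So these identities hold if and only if $\tau_{\nu}\circ\theta=e^{-\beta}\tau_{\nu}$, that is, if and only if $\beta\in S$ and $\nu$ is concentrated at $\beta$. In particular $A'$ has no tracial state. For $\beta\neq0$ a KMS-$\beta$-state vanishes on $A'_{k}$ for $k\neq0$, so it is determined by $\nu$. Conversely, if $\nu\in\Delta$ is concentrated at $\beta$, the same identities show that $\tau_{\nu}$ composed with the expectation onto $B_{0}$ is a KMS-$\beta$-state.

It remains to identify $A'$. No nonzero power of $\theta$ preserves the traces, so none is inner, and $A'$ is simple \cite{Ki}. It is nuclear, satisfies the UCT, absorbs $\mathcal{Z}$ and has no trace. Hence it is a UCT Kirchberg algebra. Since $1-t$ is injective on $M_{0}$ and $M_{1}$, the Pimsner-Voiculescu sequence gives $K_{*}(A')\cong M_{*}/(1-t)M_{*}\cong K_{*}(A)$, with $[p]$ corresponding to $[1]$. Therefore $A'\cong A$.
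\end{proof}

\subsection{Integral cocycles on Cuntz-Krieger groupoids}
We now keep the groupoid fixed and vary only the cocycle. As is customary in symbolic dynamics \cite{Boy}, a graph with integer edge lengths is encoded by a matrix $P(t)$, in which an edge of length $n$ from $i$ to $j$ contributes $t^{n}$ to $P_{ij}$. Then $P(1)$ controls the groupoid and $P(\lambda^{-1})$ controls the measure. We have to prescribe both while keeping the coefficients nonnegative. The use of a lattice cone around the Perron direction comes from Handelman \cite{Han} and Lind \cite{Lind}.

Let $\lambda$ be a Perron number and $\mathfrak{a}\subset\Q(\lambda)$ a nonzero finitely generated $\Z[\lambda]$-module. Put $V=\mathfrak{a}\otimes\R$, and let $W$ be the operator on $V$ induced by multiplication by $\lambda$ on $\mathfrak{a}$. Let $\epsilon:V\rightarrow\R$ be the linear extension of the inclusion $\mathfrak{a}\subset\R$. There is a unique $v_{0}\in V$ with $Wv_{0}=\lambda v_{0}$ and $\epsilon(v_{0})=1$. Since $\lambda$ is a Perron number,
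\begin{equation}\label{dominant}W^{n}a=\lambda^{n}\epsilon(a)v_{0}+o(\lambda^{n}),\qquad a\in V.\end{equation}
Suppose we are given a surjection $\pi:\Z^{m}\rightarrow\mathfrak{a}$ with $\epsilon(\pi e_{j})>0$ for all $j$, and a vector $w\in\R^{m}$ with strictly positive entries and $\pi w=v_{0}$. Put
\[T(z):=\epsilon(\pi z),\qquad\mathcal{U}_{\eta}:=\{z\in\R^{m}:\|z-T(z)w\|<\eta T(z)\}.\]
For $\eta>0$, this is an open cone containing $w$.
\begin{lemma}\label{positive} There are $\eta>0$ and $T_{0}$ with the following property. Suppose $z\in\Z^{m}\cap\mathcal{U}_{\eta}$ satisfies $T(z)\geq T_{0}$ and $\pi(z-e_{j})\in(W-1)\mathfrak{a}$. Then there are $n\geq4$ and $z_{0},\dots,z_{3}\in\Z^{m}$ with strictly positive entries such that
\[\sum_{l=0}^{3}z_{l}=z,\qquad\sum_{l=0}^{3}W^{l}\pi z_{l}=W^{n}\pi e_{j}.\]
\end{lemma}
\begin{proof} The left hand sides define a linear map $L:(\R^{m})^{4}\rightarrow\R^{m}\oplus V$, and
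\[L(z-y,y,0,0)=(z,\pi z+(W-1)\pi y).\]
Since $W-1$ is invertible on $V$, the map $L$ is onto. Moreover $W^{n}\pi e_{j}-\pi z\in(W-1)\mathfrak{a}$, so the same formula shows that the equations have an integral solution for every $n\geq0$. The kernel of $L$ is spanned by integral vectors. Hence every real solution lies within a distance $C_{1}$ of an integral one, where $C_{1}$ depends only on $L$.

The interval $[\lambda,\lambda^{2}]$ lies in the interior of $[1,\lambda^{3}]$. So there is $\delta>0$ such that each $s\in[\lambda,\lambda^{2}]$ can be written as $\sum_{l=0}^{3}s_{l}\lambda^{l}$ with $\sum s_{l}=1$ and all $s_{l}\geq\delta$. Write $T=T(z)$, and choose $n$ such that
\[s:=\lambda^{n}\epsilon(\pi e_{j})/T\in[\lambda,\lambda^{2}].\]
Then $\lambda^{n}$ is comparable to $T$, and $n\geq4$ when $T$ is large. The point $\zeta=(s_{l}Tw)_{l}$ has all entries at least $\delta T\min_{i}w_{i}$, and $L\zeta=(Tw,\lambda^{n}\epsilon(\pi e_{j})v_{0})$. By \eqref{dominant},
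\[\|L\zeta-(z,W^{n}\pi e_{j})\|\leq\eta T+o(T).\]
Let $C_{2}$ be the norm of a right inverse of $L$. We obtain an integral solution within $C_{2}\eta T+o(T)+C_{1}$ of $\zeta$. Its entries are positive if $C_{2}\eta<\delta\min_{i}w_{i}$ and $T$ is large.
\end{proof}
\begin{theorem}\label{groupoid} Let $\G_{E}$ be a Cuntz-Krieger groupoid, $K=K_{0}(C^{*}(\G_{E}))$ and $\lambda>1$. The following are equivalent.
\begin{enumerate}
\item There are an aperiodic integral cocycle $c$ on $\G_{E}$ and a quasi-invariant probability measure with modular function $\lambda^{-c}$.
\item Some mixing shift of finite type of entropy $\log\lambda$ is flow equivalent to the shift defined by $E$.
\item $\lambda$ is a Perron number and $\{\lambda\}$ is $K$-admissible.
\end{enumerate}
\end{theorem}
\begin{proof} $(2)\Rightarrow(1)$. Let the shift be given by the primitive matrix $F$. By theorem \ref{Matui}, $\G_{E}$ is the reduction of $\G_{F}$ to a nonempty clopen set $Y$. Restrict the canonical cocycle and its measure to $Y$, and normalize the measure. Every orbit of $\G_{F}$ meets $Y$, so the restricted cocycle is still aperiodic.\newline

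$(1)\Rightarrow(3)$. The function $\ell(x)=c(x,1,\sigma x)$ is locally constant. After passing to a higher block presentation, we may assume that it depends only on the first edge of $x$. Let $P(t)$ be the matrix encoding the lengths $\ell$, so that $P(1)=E$. Let $\mu_{i}$ be the measure of the set of paths starting at $i$. The paths starting with an edge $e:i\rightarrow j$ have measure $\lambda^{-\ell(e)}\mu_{j}$, and so
\[P(\lambda^{-1})(\mu_{i})=(\mu_{i}).\]
Proposition \ref{algebra}, applied to $N=1-P$, shows that $\{\lambda\}$ is $K$-admissible.

By irreducibility all $\mu_{i}$ are positive, and $P(\lambda^{-1})$ has spectral radius $1$. The numbers $\lambda^{-\ell(e)}\mu_{j}/\mu_{i}$ are the transition probabilities of a Markov chain, which follows a cycle $\gamma$ with probability $\lambda^{-\ell(\gamma)}$. Every cycle has an exit, so $\ell(\gamma)>0$. Let $h(i)$ be the least length of a path from a fixed vertex to $i$. Replacing $\ell(e)$ by $\ell(e)+h(i)-h(j)$ conjugates $P$ by a diagonal matrix, and makes all lengths nonnegative. Now $P(0)$ is nilpotent, so $\det(1-P(t))\in\Z[t]$ has constant term $1$. It vanishes at $\lambda^{-1}$, so $\lambda$ is an algebraic integer.

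Let $z$ be a root of this polynomial with $|z|\leq\lambda^{-1}$. Then $|P(z)|\leq P(\lambda^{-1})$ entrywise, and $P(z)$ has the eigenvalue $1$. By Wielandt's theorem \cite{Wie}, $P(z)$ is conjugate to $P(\lambda^{-1})$ by a diagonal unitary. Equality in the triangle inequality for each entry gives $(\lambda z)^{\ell(\gamma)}=1$ for every cycle $\gamma$. Aperiodicity forces $z=\lambda^{-1}$. Thus $\lambda$ is a Perron number.\newline

$(3)\Rightarrow(2)$. Take $N$ as in proposition \ref{algebra} and a nonzero left null vector of $N(\lambda)$ with entries in $\Q(\lambda)$. Let $\mathfrak{a}$ be the $\Z[\lambda]$-module generated by its entries. Then $\coker N$ maps onto $\mathfrak{a}[\lambda^{-1}]$. Dividing by $1-t$, we get a surjection
\[\chi:K\rightarrow\mathfrak{a}[\lambda^{-1}]/(\lambda-1)\mathfrak{a}[\lambda^{-1}]\cong\mathfrak{a}/(\lambda-1)\mathfrak{a}\]
onto a finite group. The group
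\[\Pi:=\{(a,k)\in\mathfrak{a}\oplus K:[a]=\chi(k)\}\]
has finite index in $\mathfrak{a}\oplus K$, and it projects onto both summands.

The point $(v_{0},0)$ lies in the open half space $\epsilon>0$ of $\Pi\otimes\R$. Choose generators $(a_{j},k_{j})$, $j=1,\dots,m$, of $\Pi$ in this half space, such that their cone contains $(v_{0},0)$ in its interior and $m\geq\operatorname{rank}K+2$. Define surjections $\pi:\Z^{m}\rightarrow\mathfrak{a}$ and $\kappa:\Z^{m}\rightarrow K$ by $\pi e_{j}=a_{j}$ and $\kappa e_{j}=k_{j}$. There is a strictly positive $w\in\R^{m}$ with $\pi w=v_{0}$ and $\kappa w=0$ in $K\otimes\R$. We are thus in the setting of lemma \ref{positive}. The lattice $\Lambda:=\ker\kappa$ has rank at least $2$, its real span contains $w$, and $\pi(\Lambda)\subset(W-1)\mathfrak{a}$.

The cone $\mathcal{U}_{\eta/2}$ contains infinitely many primitive vectors of $\Lambda$. Choose a long one, $b_{1}$, extend it to a basis of $\Lambda$, and add a large multiple of $b_{1}$ to the other basis vectors. If the rank is less than $m$, fill up the list with copies of $b_{1}$. This gives generators $b_{1},\dots,b_{m}$ of $\Lambda$ that lie in $\mathcal{U}_{\eta/2}$ and are as long as we please. We take them so long that all vectors $e_{i}+b_{j}$ lie in $\mathcal{U}_{\eta}$ and satisfy $T\geq T_{0}$. The matrix $Z$ with columns $-b_{j}$ has cokernel $\Z^{m}/\Lambda\cong K$, so $\det Z=\pm\det(1-E)$. After interchanging $b_{1}$ and $b_{2}$ if necessary, the determinants agree.

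Apply lemma \ref{positive} to $z=e_{j}+b_{j}$, and let the $j$-th column of $P(t)$ be $\sum_{l}t^{n-l}z_{l}$. All entries of $P$ are nonzero polynomials with nonnegative coefficients and no constant term. The first equation of the lemma, and $\epsilon$ applied to the second, give
\[1-P(1)=Z,\qquad\sum_{i}\epsilon(a_{i})P_{ij}(\lambda^{-1})=\epsilon(a_{j}).\]
By theorem \ref{Franks}, $P(1)$ is flow equivalent to $E$.

Finally, subdivide each edge of length $n$ in the graph of $P$ into $n$ edges. The resulting matrix $F$ is irreducible and flow equivalent to $P(1)$. It is primitive, since $P_{11}$ contains two consecutive powers of $t$. Assign $\epsilon(a_{i})$ to the old vertex $i$, and $\lambda^{-k}\epsilon(a_{i})$ to a new vertex lying $k$ steps along an edge leaving $i$. This is a positive left eigenvector of $F$ with eigenvalue $\lambda$. So the entropy of $F$ is $\log\lambda$.
\end{proof}
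Denote by $f_{\lambda}\in\Z[x]$ the primitive minimal polynomial of an algebraic number $\lambda$.
\begin{corollary}\label{recover} Let $\mathcal{P}$ be the set of numbers $\lambda$ satisfying condition (1) of theorem \ref{groupoid}. If $K$ is infinite, then $\mathcal{P}$ consists of all Perron numbers. If $K$ is finite, then for every $k\geq1$
\[d_{1}\cdots d_{k}=\max\{|f_{\lambda}(1)|:\lambda\in\mathcal{P},\ \deg\lambda=k\}.\]
In particular, $\mathcal{P}$ detects whether $K_{0}(C^{*}(\G_{E}))$ is finite, and in that case determines it.
\end{corollary}
\begin{proof} Only the formula needs proof. If $\lambda\in\mathcal{P}$ has degree $k$, then admissibility for the full set of conjugates says that $f_{\lambda}(1)$ divides $D_{k}$. For $k=1$, the bound is attained at $\lambda=d_{1}+1$. For $k\geq2$, take a multiple $n>D_{k}+1$ of $d_{k}$, and consider
\[g(y)=y^{k}-ny^{k-1}-D_{k}.\]
By Rouch\'{e}'s theorem, $g$ has $k-1$ roots in the open unit disc. The remaining root $y_{0}$ is real and larger than $n$. A nonconstant monic integral factor not vanishing at $y_{0}$ would have a nonzero constant term of absolute value less than $1$, so $g$ is irreducible. Hence $\lambda=1+y_{0}$ is a Perron number of degree $k$, with $|f_{\lambda}(1)|=D_{k}$. Lemma \ref{Newton}, applied to $g/g(0)$, shows that $\{\lambda\}$ is $K$-admissible.
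\end{proof}

\subsection{Real cocycles}
A locally constant cocycle with values in a finitely generated subgroup of $\R$ defines an action $\alpha$ of a torus $\T^{n}$. Its one parameter group has the form $s\mapsto\alpha_{\exp(is\omega)}$, with $\omega\in\R^{n}$. Part of theorem \ref{obstruction} carries over.
\begin{proposition} Let $\T^{n}$ act on $A$, with $K_{*}^{\T^{n}}(A)$ finitely generated over $\Z[t_{1}^{\pm1},\dots,t_{n}^{\pm1}]$ and $K_{0}(A)$ finite. There is an integral Laurent polynomial $f$, with $f(1,\dots,1)\neq0$, such that
\[f(e^{-\beta\omega_{1}},\dots,e^{-\beta\omega_{n}})=0\]
whenever $s\mapsto\alpha_{\exp(is\omega)}$ has a KMS-$\beta$-state. Each of these one parameter groups therefore has a finite KMS-spectrum.
\end{proposition}
\begin{proof} We show by induction on $n$ that such an $f$ annihilates $M=K_{0}^{\T^{n}}(A)$. For $n=0$, take the order of $K_{0}(A)$. The sequence \eqref{Gysin} holds with $\T^{n}$, $\T^{n-1}$ and $t_{n}$ in place of $\T$, the trivial group and $t$. It shows that $K_{*}^{\T^{n-1}}(A)$ is finitely generated, and that $M/(1-t_{n})M$ embeds in $K_{0}^{\T^{n-1}}(A)$. So $gM\subset(1-t_{n})M$ for some $g$ with $g(1,\dots,1)\neq0$. Express this inclusion on a finite set of generators by a matrix $X$. Then $f=\det(g-(1-t_{n})X)$ annihilates $M$ and is nonzero at $(1,\dots,1)$.

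As in lemma \ref{pairing}, a KMS-$\beta$-state gives a nonzero homomorphism $M\rightarrow\R$ under which $t_{i}$ acts by $e^{-\beta\omega_{i}}$. This proves the equation. Its left side is a real exponential polynomial in $\beta$ which is nonzero at $0$, so it has finitely many real zeros.
\end{proof}

\subsection{The Cuntz algebras}
For $\mathcal{O}_{n}$, $2\leq n<\infty$, we have $K=\Z/(n-1)$. By lemma \ref{Newton} and Gauss's lemma, a finite set of algebraic numbers is $K$-admissible if and only if
\[\prod f_{\lambda}(1)\quad\textnormal{divides}\quad n-1,\]
where the product runs over the distinct minimal polynomials of its elements.

On $\mathcal{O}_{2}$, a reduced fraction $a/b>0$ is of the form $e^{\beta}$ for an action of finite type exactly when $|a-b|=1$. Any finite set of such fractions occurs for a single action. On $\mathcal{O}_{3}$, both $\log3$ and $\log(5/3)$ are inverse temperatures of actions of finite type, but never of the same one.

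On the groupoid of $\mathcal{O}_{2}$, the set $\mathcal{P}$ consists of the Perron numbers $\lambda$ for which $\lambda-1$ is a unit. Their logarithms are the entropies of the mixing shifts of finite type flow equivalent to the full $2$-shift. Thus $\mathcal{P}$ contains $2$ and the golden ratio, but not $3$ or $1+\sqrt{2}$.

For groups that are not cyclic, the order alone does not decide. The numbers $5$ and $2+\sqrt{5}$ both have $|f_{\lambda}(1)|=4$, and both occur on the groupoid of $\mathcal{O}_{5}$. On a Cuntz-Krieger groupoid with $K\cong\Z/2\oplus\Z/2$, only $2+\sqrt{5}$ does.

\begin{thebibliography}{99}
\bibitem{AKL} F. Arici, J. Kaad and G. Landi, \emph{Pimsner algebras and Gysin sequences from principal circle actions}, J. Noncommut. Geom. 10 (2016).
\bibitem{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.
\bibitem{BF} R. Bowen and J. Franks, \emph{Homology for zero-dimensional nonwandering sets}, Ann. of Math. 106 (1977).
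\bibitem{Boy} M. Boyle, \emph{Symbolic dynamics and matrices}, in: Combinatorial and graph-theoretical problems in linear algebra, IMA Vol. Math. Appl. 50, Springer, 1993.
\bibitem{BEH} O. Bratteli, G. A. Elliott and R. H. Herman, \emph{On the possible temperatures of a dynamical system}, Comm. Math. Phys. 74 (1980).
\bibitem{Br} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^{*}$-algebras}, Pacific J. Math. 71 (1977).
\bibitem{CNNR} A. L. Carey, S. Neshveyev, R. Nest and A. Rennie, \emph{Twisted cyclic theory, equivariant $KK$-theory and KMS states}, J. Reine Angew. Math. 650 (2011).
\bibitem{CGSTW} J. Carri\'{o}n, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $*$-homomorphisms I: unital simple nuclear $C^{*}$-algebras}, arXiv:2307.06480.
\bibitem{CV} J. Christensen and S. Vaes, \emph{KMS spectra for group actions on compact spaces}, Comm. Math. Phys. 390 (2022).
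\bibitem{Cu} J. Cuntz, \emph{A class of $C^{*}$-algebras and topological Markov chains II}, Invent. Math. 63 (1981).
\bibitem{Ell} G. A. Elliott, \emph{An invariant for simple $C^{*}$-algebras}, in: Canadian Mathematical Society 1945--1995, vol. 3, 1996.
\bibitem{EST} G. A. Elliott, Y. Sato and K. Thomsen, \emph{On the bundle of KMS state spaces for flows on a $\mathcal{Z}$-absorbing $C^{*}$-algebra}, Comm. Math. Phys. 393 (2022).
\bibitem{Fr} J. Franks, \emph{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam. Systems 4 (1984).
\bibitem{GLN} G. Gong, H. Lin and Z. Niu, \emph{A classification of finite simple amenable $\mathcal{Z}$-stable $C^{*}$-algebras I, II}, C. R. Math. Acad. Sci. Soc. R. Can. 42 (2020).
\bibitem{Han} D. Handelman, \emph{Positive matrices and dimension groups affiliated to $C^{*}$-algebras and topological Markov chains}, J. Operator Theory 6 (1981).
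\bibitem{Ki} A. Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple $C^{*}$-algebras}, Comm. Math. Phys. 81 (1981).
\bibitem{Lind} D. Lind, \emph{The entropies of topological Markov shifts and a related class of algebraic integers}, Ergodic Theory Dynam. Systems 4 (1984).
\bibitem{Mat} H. Matui, \emph{Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. 705 (2015).
\bibitem{Maz} B. Mazur, \emph{Frobenius and the Hodge filtration}, Bull. Amer. Math. Soc. 78 (1972).
\bibitem{Mes} B. Mesland, \emph{Groupoid cocycles and $K$-theory}, arXiv:1005.3677.
\bibitem{PS} W. Parry and D. Sullivan, \emph{A topological invariant of flows on 1-dimensional spaces}, Topology 14 (1975).
\bibitem{Phi} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple $C^{*}$-algebras}, Doc. Math. 5 (2000).
\bibitem{Re} J. Renault, \emph{A groupoid approach to $C^{*}$-algebras}, Lecture Notes in Mathematics 793, Springer, 1980.
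\bibitem{Ror} M. R{\o}rdam, \emph{The stable and the real rank of $\mathcal{Z}$-absorbing $C^{*}$-algebras}, Internat. J. Math. 15 (2004).
\bibitem{Wie} H. Wielandt, \emph{Unzerlegbare, nicht negative Matrizen}, Math. Z. 52 (1950).
\end{thebibliography}
\end{document}
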